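# A short proof of the Morita classification of irrational noncommutative solenoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carrillo Rouse, Guillaume and Renault classified the irrational noncommutative $p$-solenoids up to Morita equivalence by five equivalent conditions. We give a short proof of the full theorem that uses no $K$-theory. The main point is that the dimension group embeds in the ring $\mathbb R\times\mathbb Q_p$, where a boundedness argument forces every order isomorphism to be a multiplication.

## 1. The theorem and what is new

Fix a prime $p$. Let $R=\mathbb Z[1/p]$, and let $\mathcal S=\widehat R$ be the $p$-solenoid. An *irrational $p$-angle* is a pair $(\alpha,\mathbf a)$ with $\alpha\in(0,1)\setminus\mathbb Q$ and $\mathbf a\in\mathbb Z_p$. If $s_n\in\{0,\dots,p^n-1\}$ is the residue of $\mathbf a$ modulo $p^n$, the *shifts* of the angle are
$$S_n(\alpha,\mathbf a)=(\alpha_n,\mathbf a_n)=\Big(\frac{\alpha+s_n}{p^n},\ \frac{\mathbf a-s_n}{p^n}\Big)\in(0,1)\times\mathbb Z_p\qquad(n\ge0).$$
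Since $p\alpha_{n+1}-\alpha_n\in\mathbb Z$, the formula $\zeta(j/p^n)=\exp(2\pi i j\alpha_n)$ defines a character of $R$. Three objects are attached to the angle:

- the *noncommutative solenoid* $A=C^*(R^2,\sigma)$, where $\sigma(x,y)=\zeta(x_1y_2)$;
- the *dimension group* $G=\bigcup_n(\mathbb Z+\mathbb Z\alpha_n)$, with the order of $\mathbb R$;
- the *solenoidal groupoid* $\mathcal G=R\ltimes\mathcal S$, where $m\in R$ acts as translation by the character $x\mapsto\zeta(mx)$.

For $K=\mathbb Z$ or $R$, two angles are *congruent modulo* $GL_2(K)$ if
$$\alpha'=\frac{a\alpha+b}{c\alpha+d},\qquad \mathbf a'=\frac{a\mathbf a-b}{-c\mathbf a+d}\qquad\text{for some }\begin{pmatrix}a&b\\c&d\end{pmatrix}\in GL_2(K),$$
with invertible denominators. Objects attached to $(\alpha',\mathbf a')$ carry a prime.

**Theorem** ([CGR, Theorem 5.1]). *For irrational $p$-angles $(\alpha,\mathbf a)$ and $(\alpha',\mathbf a')$, the following are equivalent.*

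1. *$A$ and $A'$ are strongly Morita equivalent.*
2. *$G$ and $G'$ are isomorphic as ordered groups.*
3. *$S_k(\alpha,\mathbf a)$ and $S_l(\alpha',\mathbf a')$ are congruent modulo $GL_2(\mathbb Z)$ for some $k,l\ge0$.*
4. *$(\alpha,\mathbf a)$ and $(\alpha',\mathbf a')$ are congruent modulo $GL_2(R)$.*
5. *$\mathcal G$ and $\mathcal G'$ are Morita equivalent.*

### Previous work

Rieffel [Ri] classified the irrational rotation algebras, using a theorem of Pimsner and Voiculescu [PV] on traces of projections. Latrémolière and Packer [LP] introduced noncommutative solenoids. They described them as crossed products and as limits of rotation algebras, computed their $K$-theory and trace range, and classified them up to isomorphism. Lu [Lu] characterized Morita equivalence by the existence of a suitable projection. Carrillo Rouse and Guillaume [CG] proved (4)⇒(5) with explicit bibundles. The only proof of the whole theorem that I know is in [CGR].

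### What is new

The contribution is a simpler proof, in four respects.

- **Order isomorphisms.** The proof in [CGR] builds a second model of $G$ inside $R^2$ and extends isomorphisms to $R^2$. It then applies Hion's theorem, the computation of $\operatorname{Aut}(R/\mathbb Z)$ and the self-duality of $\mathbb Q_p$. Lemma 2 replaces all of this by one boundedness argument.
- **Condition (3).** Its necessity is left to a remark in [CGR]. Here it follows by listing the subgroups of a cyclic $p$-group, and the whole theorem becomes one cycle of implications.
- **Groupoids.** We observe that $\mathcal G$ and $\mathcal G'$ are isomorphic on small open sets. This replaces the amplification theorem of [CGR] and the transversals and case distinctions of [CG]. The rescaling by $c\theta+d$ that we use already appears in those papers.
- **No $K$-theory.** The proof in [CGR] quotes the ordered $K_0$-group of the rotation algebras. We need only the group generated by the traces of projections (Lemma 1). That result is classical, and Section 4 proves it directly. A reader willing to quote it can stop after Section 3.

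The proof also settles the case of composite $p$ (Section 5).

## 2. Notation and standard facts

Let $X$ be the ring $\mathbb R\times\mathbb Q_p$, with $R$ embedded diagonally. Write $z_\infty$ for the real coordinate of $z\in X$. Put
$$\theta=(\alpha,-\mathbf a),\qquad \theta_n=\frac{\theta+s_n}{p^n}=(\alpha_n,-\mathbf a_n).$$
With this sign, congruence reads $\theta'=(a\theta+b)/(c\theta+d)$ in $X$. Hence
$$\theta,\theta'\text{ are congruent modulo }GL_2(K)\iff w(K+K\theta')=K+K\theta\ \text{ for some }w\in X^\times.\tag{$*$}$$
Indeed, $K+K\theta$ is free with basis $(\theta,1)$. The equality says that $(w\theta',w)$ is another basis, that is, $w\theta'=a\theta+b$ and $w=c\theta+d$ for a matrix in $GL_2(K)$.

By definition, $A$ is universal for two unitary representations $U,V$ of $R$ with $U_xV_y=\zeta(xy)V_yU_x$. Since $C^*(R)=C(\mathcal S)$, this is also the universal property of $C(\mathcal S)\rtimes R$. Thus $A\cong C^*(\mathcal G)$.

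Beyond basic functional analysis and Pontryagin duality, we use the following textbook facts.

**(F1)** Let $\{\cdot\}$ denote the $p$-adic fractional part. The formula $q(t,y)(x)=\exp 2\pi i(xt+\{-xy\})$ defines a continuous open surjective homomorphism $q:X\to\mathcal S$, whose kernel is the discrete subgroup $R$ [Ro, Chapter 1]. In this notation, $m\in R$ acts on $\mathcal S$ as translation by $q(m\theta)$.

**(F2)** For irrational $t$, let $B_t=C(\mathbb R/\mathbb Z)\rtimes\mathbb Z$, with $vfv^*=f(\cdot-t)$. This is the universal algebra for unitaries satisfying $uv=\exp(2\pi it)vu$. It is simple, and its only tracial state is $\sum f_nv^n\mapsto\int_0^1f_0$ [D, §VI.1].

**(F3)** If $e$ is a projection, $h=h^*$ and $\|h-e\|<1/4$, then $\frac1{2\pi i}\oint_{|z-1|=1/2}(z-h)^{-1}dz$ is a projection at distance less than $1$ from $e$. It is therefore unitarily equivalent to $e$.

**(F4)** If unital $C^*$-algebras $A,A'$ are strongly Morita equivalent, then $A'\cong eM_k(A)e$ for some $k$ and some full projection $e$ [Ri, §2].

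**(F5)** Morita equivalence is an equivalence relation on second countable locally compact Hausdorff étale groupoids. Such a groupoid is equivalent to its reduction to any open set of units that meets every orbit [W, Chapter 2]. Equivalent groupoids have strongly Morita equivalent $C^*$-algebras [MRW, Theorem 2.8].

For an algebra $B$ with a unique tracial state $\tau$, we also write $\tau$ for $\operatorname{Tr}\otimes\tau$ on $M_k(B)$. Let $T(B)\subset\mathbb R$ be the group generated by the traces of the projections in all the $M_k(B)$.

**Lemma 1** ([Ri], [PV]; proved in Section 4). *For irrational $t\in(0,1)$, we have $T(B_t)=\mathbb Z+\mathbb Zt$.*

## 3. Proof of the theorem

### (1) ⇒ (2)

This step follows [Ri] and [LP]. By (F2), the unitaries $U_{p^{-n}}$ and $V_{p^{-n}}$ generate a copy of $B_{\alpha_{2n}}$. These subalgebras increase and have dense union, so $A$ has a unique tracial state $\tau$. By (F3), every projection over $A$ is equivalent to one over some $B_{\alpha_{2n}}$. Lemma 1 therefore gives $T(A)=G$, and likewise $T(A')=G'$.

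Write $A'=eM_k(A)e$ with $e$ full, and put $r=\tau(e)$. By fullness, every projection over $A$ is equivalent to a subprojection of some $e\oplus\dots\oplus e$, that is, to a projection over $A'$. In particular $r>0$. The unique tracial state of $A'$ is $\tau/r$, so $G=rG'$.

### (2) ⇒ (3)

Put
$$L_n=\mathbb Z+\mathbb Z\theta_n,\qquad L=\bigcup_nL_n\subset\mathbb R\times\mathbb Z_p .$$
Since $p\theta_{n+1}-\theta_n\in\mathbb Z$, the groups $L_n$ increase and $L=\mathbb Z+pL$. Since each $\alpha_n$ is irrational, $z\mapsto z_\infty$ is an isomorphism $L\to G$. We use it to order $L$.

**Lemma 2.** *Every isomorphism of ordered groups $\varphi:L'\to L$ is multiplication by a unit of $X$.*

*Proof.* Put $w=\varphi(1)$ and $\psi(z)=\varphi(z)-wz$, and let $E=\psi(L')\subset\mathbb R\times\mathbb Z_p$. The map $\psi$ is additive and vanishes on $\mathbb Z$. As $L'=\mathbb Z+pL'$, we get $E=pE$.

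Modulo $\mathbb Z$, any $z\in L'$ can be taken with $0\le z_\infty<1$. Then $\varphi(z)_\infty$ and $(wz)_\infty$ both lie in $[0,w_\infty]$. Hence $E\subset[-w_\infty,w_\infty]\times\mathbb Z_p$.

So $E$ is bounded and $E=p^nE$ for all $n\in\mathbb Z$. Letting $n\to-\infty$ shows that its real coordinates vanish. Letting $n\to+\infty$ shows that its $p$-adic coordinates vanish. Thus $\psi=0$. Finally, $w$ is a unit because $w\varphi^{-1}(1)=1$. ∎

By (2) and Lemma 2, $wL'=L$ for some $w\in X^\times$. The groups $L_0$ and $L'_l$ are finitely generated, so we can choose first $l$ and then $n$ with
$$L_0\subset wL'_l\subset L_n .$$
Since $L_0=\mathbb Z+\mathbb Zp^n\theta_n$, the group $L_n/L_0$ is cyclic of order $p^n$. Its only subgroups are therefore the $n+1$ groups $L_k/L_0$ with $0\le k\le n$. Hence $wL'_l=L_k$ for some $k$. By $(*)$ applied to $\theta_k$ and $\theta'_l$, this gives (3).

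### (3) ⇒ (4)

By $(*)$, we have $wL'_l=L_k$ for some $w\in X^\times$. Taking $R$-spans gives $w(R+R\theta')=R+R\theta$, which is (4).

### (4) ⇒ (5)

Give $\Gamma=R+R\theta$ the discrete topology. Let $O\subset X$ be a nonempty open set on which $q$ is injective. Consider the groupoid of translations by $\Gamma$ within $O$,
$$\mathcal H(\Gamma,O)=\{(\gamma,z)\in\Gamma\times O: z+\gamma\in O\},$$
and the homomorphism
$$\mathcal H(\Gamma,O)\to\mathcal G|_{q(O)},\qquad(m\theta+n,\,z)\mapsto(m,\,q(z)).$$
It is continuous and open because $q$ is. It is bijective: if $q(z+m\theta)\in q(O)$, then exactly one $n\in R$ satisfies $z+m\theta+n\in O$. So it is an isomorphism of topological groupoids.

Irrationality gives $\zeta(x)\ne1$ for $x\ne0$. By duality, $\zeta$ generates a dense subgroup of $\mathcal S$, so every orbit meets $q(O)$. By (F5), $\mathcal G$ is equivalent to $\mathcal H(\Gamma,O)$.

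Now (4) gives $w\Gamma'=\Gamma$ with $w\in X^\times$. Choose an open neighbourhood $O$ of $0$ so small that $q$ is injective on $O$ and on $wO$. Multiplication by $w$ gives the middle isomorphism in
$$\mathcal G'\sim\mathcal H(\Gamma',O)\cong\mathcal H(\Gamma,wO)\sim\mathcal G .$$

### (5) ⇒ (1)

This follows from (F5), since $A\cong C^*(\mathcal G)$ and $A'\cong C^*(\mathcal G')$. ∎

## 4. A direct proof of Lemma 1

### A projection of trace $t$

This is a form of Rieffel's construction. Choose a continuous $\xi\ge0$ on $\mathbb R$, supported in $(0,1)$, with $\sum_j\xi(x-jt)^2=1$ for all $x$. It is obtained by normalizing a bump function that is positive on a closed interval of length $t$.

Let $f_n$ be the $1$-periodization of $\xi(x)\xi(x-nt)$, and let $e=\sum_nf_nv^n$, a finite sum. Since $f_n(x+nt)=f_{-n}(x)$, we have $e=e^*$. For $x\in[0,1]$, the condition $f_j(x)\neq0$ forces $x-jt\in(0,1)$, so
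$$\sum_jf_j(x)f_{n-j}(x-jt)=\sum_j\xi(x)\,\xi(x-jt)^2\,\xi(x-nt)=f_n(x).$$
Thus $e^2=e$, and $\tau(e)=\int_{\mathbb R}\xi^2=t$. Hence $\mathbb Z+\mathbb Zt\subset T(B_t)$.

### Every projection has trace in $\mathbb Z+\mathbb Zt$

We compress the projection to a half-line and measure, modulo $\mathbb Z$, how far the result is from a projection. This is a version of the rotation number method of Johnson–Moser [JM] and Exel [Ex]. The quantity measured is akin to the boundary charge in physics [PKKLS].

We need an observation of Effros [Ef], and we recall its proof from [ASS].

> *If $Q,Q'$ are orthogonal projections and $D=Q-Q'$ is trace class, then $\operatorname{Tr}D\in\mathbb Z$.*

Indeed, $F=1-Q-Q'$ satisfies $FD=-DF$ and $F^2=1-D^2$. For $0<\lambda<1$ it therefore maps the $\lambda$-eigenspace of $D$ bijectively onto the $(-\lambda)$-eigenspace. Only the eigenvalues $\pm1$ contribute to the trace.

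Consequently, if a self-adjoint operator $C$ differs from some projection $Q$ by a trace class operator, then
$$\langle C\rangle=\operatorname{Tr}(C-Q)\bmod\mathbb Z$$
does not depend on $Q$. It is invariant under unitary conjugation. Also $\langle C+Y\rangle=\langle C\rangle+\operatorname{Tr}Y$ for self-adjoint trace class $Y$.

For $x\in\mathbb R/\mathbb Z$, define a representation $b\mapsto b_x$ of $M_k(B_t)$ on $\ell^2(\mathbb Z,\mathbb C^k)$. A matrix function $f$ acts at site $j$ by $f(x+jt)$, and $v$ acts as the shift $W$ from site $j$ to site $j+1$. Let $d_b(x)$ be the trace of the $k\times k$ diagonal block of $b_x$ at site $0$. Then $x\mapsto b_x$ is norm continuous, and
$$b_{x+t}=W^*b_xW,\qquad \tau(b)=\int_0^1d_b(x)\,dx .$$
These statements are clear for finite sums $\sum f_nv^n$ and follow in general by density.

Let $e\in M_k(B_t)$ be a projection. Let $P$ be the projection onto the sites $j\ge0$, and put $C_x=Pe_xP$.

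**Step 1: we may assume that $C_x-C_x^2$ is trace class and continuous in trace norm.** By (F3), we may assume that $e=\frac1{2\pi i}\oint(z-h)^{-1}dz$ for a self-adjoint finite sum $h=\sum f_nv^n$. Each $[P,W^n]$ has finite rank, so $[P,h_x]$ is trace class and continuous in trace norm. The same then holds for
$$[P,e_x]=\frac1{2\pi i}\oint(z-h_x)^{-1}[P,h_x](z-h_x)^{-1}dz,$$
and hence for $C_x-C_x^2=[P,e_x](1-P)e_xP$.

**Step 2: $\langle C_x\rangle$ is defined and continuous in $x$.** Fix $x_0$. Since $C_{x_0}-C_{x_0}^2$ is compact, the spectrum of $C_{x_0}$ is a countable subset of $[0,1]$. Choose $c\in(0,1)$ outside it. For $x$ near $x_0$, the spectrum of $C_x$ avoids a fixed neighbourhood of $c$.

Let $Q_x=1_{(c,1]}(C_x)$. Put $\rho(s)=1/(1-s)$ for $s<c$, and $\rho(s)=-1/s$ for $s>c$. Then
$$C_x-Q_x=(C_x-C_x^2)\,\rho(C_x).$$
As $\rho(C_x)$ is norm continuous near $x_0$, the right side is trace class and continuous in trace norm there.

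**Step 3: move the cut by one site.** Let $P_1=WPW^*$, the projection onto the sites $j\ge1$. Then $WC_{x+t}W^*=P_1e_xP_1$. The difference $Pe_xP-P_1e_xP_1$ has finite rank and trace $d_e(x)$. Therefore
$$d_e(x)\equiv\langle C_x\rangle-\langle C_{x+t}\rangle\pmod{\mathbb Z}.$$
The continuous circle map $x\mapsto\langle C_x\rangle$ lifts to $mx+g(x)$, where $m\in\mathbb Z$ and $g:\mathbb R\to\mathbb R$ is continuous and $1$-periodic. Hence
$$d_e(x)=n-mt+g(x)-g(x+t),$$
where the integer $n$ is independent of $x$ by continuity. Integrating over $[0,1]$ gives $\tau(e)=n-mt$. ∎

## 5. Composite $p$

Let $p\ge2$ be any integer, with $\mathbb Z_p=\varprojlim\mathbb Z/p^n\mathbb Z$ and $\mathbb Q_p=\mathbb Z_p[1/p]$. The definitions above and the description (F1) of the solenoid remain valid.

**Corollary.** *Conditions (1), (2), (4) and (5) are equivalent for every $p\ge2$. They are equivalent to (3) for all irrational $p$-angles if and only if $p$ is prime.*

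*Proof.* Primality was used only to list the subgroups of $L_n/L_0$. Without it, (2) and Lemma 2 still give $wL'=L$, and taking $R$-spans gives (4) directly.

Now let $p$ have a divisor $\delta$ with $1<\delta<p$, and let $\alpha\in(0,1)$ be transcendental. The angles $(\alpha,0)$ and $(\alpha/\delta,0)$ satisfy (4). Condition (3) would give
$$\frac{\alpha}{\delta p^l}=\frac{a\alpha+bp^k}{c\alpha+dp^k}$$
for a matrix in $GL_2(\mathbb Z)$. Transcendence forces $b=c=0$. Then $|a|=|d|=1$, so $\delta=p^{k-l}$, which is impossible. ∎
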